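\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Closures of abelian state-closed groups]{Closures of abelian
state-closed groups of automorphisms of $m$-ary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20E08, 20E18}
\keywords{Tree automorphisms, state-closed groups, abelian groups, diagonal
closure, congruence property, pro-$m$ groups.}

\begin{abstract}
Let $A$ be an abelian transitive state-closed group acting on the $m$-ary
tree. Brunner and Sidki showed that its diagonal-topological closure
$A^{\ast}$ has a finite presentation over $\mathbb{Z}_{m}[[x]]$ and that, in
the absence of torsion, $A^{\ast}$ is a finitely generated pro-$m$ group. We
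give a short proof of this theorem. In place of computations with power
series, we use compactness and the fact that the kernel and cokernel of an
endomorphism of a finite abelian group have the same order.
\end{abstract}

\maketitle

\section{Introduction}

An automorphism $\alpha$ of the tree of finite words over
$Y=\{1,\dots,m\}$, $m\geq 2$, is determined by a permutation
$\sigma(\alpha)$ of $Y$ and by its first-level states
$\alpha_{1},\dots,\alpha_{m}$, which record its action on the $m$ maximal
subtrees. A group $G$ of such automorphisms is \textit{state-closed} of degree
$m$ when $\alpha_{i}\in G$ for all $\alpha\in G$ and $i\in Y$. It is
\textit{transitive} when $P(G)=\sigma(G)$ has a single orbit on $Y$.

Write $x$ for the diagonal map $\alpha\mapsto\alpha^{x}=(\alpha,\dots,\alpha)$.
The groups $G^{x^{n}}$, $n\geq 0$, generate the \textit{diagonal closure}
$\widetilde{G}$, and $G^{\ast}$ denotes the closure of $\widetilde{G}$ in the
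tree topology. The two closures must be taken in this order, as is pointed out
in \cite{DSS}. The idea of treating $x$ as a scalar goes back to Brunner and
Sidki \cite{BS97}, who later used it to obtain the following result
\cite[Theorem 1]{BS}.

\begin{theorem}
The following hold for every abelian transitive state-closed group $A$ of
degree $m$. (1) Written additively, $A^{\ast}$ is a finitely presented module
over $\mathbb{Z}_{m}[[x]]$, where $\mathbb{Z}_{m}$ denotes the $m$-adic
integers. (2) If $A^{\ast}$ is torsion-free, then it is finitely generated
over $\mathbb{Z}_{m}$, and it is a pro-$m$ group whose pro-$m$ topology is the
tree topology.
\end{theorem}

We give a self-contained proof in Sections 2--4. Item (1) is contained in
Theorem 3, and item (2) is Corollary 1 of Theorem 4.

The main simplification concerns item (2). The argument in \cite{BS} finds
defining relations for $A^{\ast}$, takes their determinant $r$, and passes to
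the ring $S=\mathbb{Z}_{m}[[x]]/(r)$, which is itself required to be
torsion-free. It then splits $S$ according to the primes dividing $m$ and
carries out a division process on power series in each component. Our argument
takes place in the group. By compactness, raising to the $m$-th power increases
the number of levels fixed by an element by at most a constant. Hence the
$m$-th power map has a kernel of bounded order in the finite groups induced on
the levels. Its cokernel has the same order, so the $m$-th powers form an open
subgroup, and item (2) follows. We need no relations, no auxiliary ring and no
factorization of $m$, and we do not use item (1).

Several ingredients are not new. Proposition 1 and the expansion in powers of
$x$ come from \cite{BS}, and were extended to intransitive groups by Dantas,
Santos and Sidki \cite{DSS}; we prove both again. Item (1) follows from them at
once, since $\mathbb{Z}_{m}[[x]]$ is Noetherian. We also recover the explicit
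relations of \cite[Theorem 5]{BS}, by recasting the original argument as an
application of Nakayama's lemma. The number of levels fixed by an $m$-th power
is considered, for prime $m$, in \cite[Section 6]{BS}. The comparison of kernel
and cokernel is the classical one familiar from the Herbrand quotient.

After inverting $x$, item (2) can also be deduced from the structure theorem of
Gl\"{o}ckner and Willis for totally disconnected contraction groups
\cite[Theorem B]{GW}. That far more general result rests on composition series
and $p$-adic Lie theory. Openness of a subgroup of $p$-th powers is a step in
their work as well, obtained there from the simplicity of a composition factor.
We make no use of these results.

Section 5, which is not needed for Theorem 1, treats torsion. There we show

\begin{theorem}
For every abelian transitive state-closed group $A$ of degree $m$, the torsion
subgroup of $A^{\ast}$ has exponent dividing $m$. Consequently the torsion
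subgroup of $A$ has a direct complement in $A$.
\end{theorem}

The splitting is due to Brunner and Sidki \cite[Theorem 2(i)]{BS}. They state
the bound with the exponent of $P(A)$ in place of $m$, but Example 1 shows that
this stronger bound can fail. Their results on cyclic modules and on conjugacy
in prime degree are not discussed here.

\section{Preliminaries}

Let $\mathcal{A}_{m}$ be the full automorphism group of the tree, acting on the
right. We write its elements as
$\alpha=(\alpha_{1},\dots,\alpha_{m})\sigma(\alpha)$, so that $\sigma$ is a
homomorphism and $(\alpha\beta)_{i}=\alpha_{i}\beta_{(i)\sigma(\alpha)}$. For
$G\leq\mathcal{A}_{m}$, let $Stab_{G}(n)$ be the kernel of the action of $G$ on
words of length $n$. The subgroups $Stab_{\mathcal{A}_{m}}(n)$ form a base of
neighborhoods of the identity $e$ for the tree topology. In this topology
$\mathcal{A}_{m}$ is profinite, and $x$ is a continuous injective endomorphism.

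When $\sigma(\beta)$ is trivial, the product rule gives
\begin{equation}\label{comm}
\alpha\beta=\beta\alpha\quad\Longleftrightarrow\quad
\alpha_{i}\beta_{(i)\sigma(\alpha)}=\beta_{i}\alpha_{i}\ \text{ for all }i\in Y.
\end{equation}

From now on, $A$ is an abelian transitive state-closed group of degree $m$.

\begin{proposition}
The group $A^{\ast}$ is abelian, $P(A^{\ast})=P(A)$ has order $m$, and
$Stab_{A^{\ast}}(n)=(A^{\ast})^{x^{n}}$ for every $n\geq 0$.
\end{proposition}

\begin{proof}
If $\gamma$ centralizes $A$, then it commutes with the states of the elements
of $A$, so $\gamma^{x}$ centralizes $A$ by \eqref{comm}. By induction
$A^{x^{n}}$ centralizes $A$, and therefore $A^{x^{n+i}}$ centralizes
$A^{x^{i}}$. Thus $\widetilde{A}$ is abelian and $x$-invariant, and by
continuity so is $A^{\ast}$.

The automorphisms $(\gamma_{1},\dots,\gamma_{m})\pi$ with
$\gamma_{i}\in A^{\ast}$ and $\pi\in P(A)$ form a closed subgroup. It contains
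every $A^{x^{n}}$, and hence it contains $A^{\ast}$. So $A^{\ast}$ is
state-closed and $P(A^{\ast})=P(A)$. Being abelian and transitive, $P(A)$ is
regular and has order $m$.

Let $\beta\in Stab_{A^{\ast}}(1)$ and $\alpha\in A$. Their states lie in the
abelian group $A^{\ast}$, so \eqref{comm} gives
$\beta_{(i)\sigma(\alpha)}=\beta_{i}$. By transitivity $\beta=\beta_{1}^{x}$,
whence $Stab_{A^{\ast}}(1)=(A^{\ast})^{x}$. The general case follows by
induction, because $\gamma^{x}$ fixes level $n+1$ exactly when $\gamma$ fixes
level $n$.
\end{proof}

Let $M$ denote $A^{\ast}$ in additive notation, with $x$ written on the left.
We then have the following three properties.

\begin{enumerate}
\item[(a)] The endomorphism $x$ of $M$ is injective.

\item[(b)] The group $M$ is compact Hausdorff, and the subgroups $x^{n}M$ form
a base of open neighborhoods of $0$.

\item[(c)] $[x^{n}M:x^{n+c}M]=m^{c}$ for all $n,c\geq 0$. In particular,
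$m^{n}M\leq x^{n}M$.
\end{enumerate}

\noindent Property (c) holds because, by (a), each $x^{i}M/x^{i+1}M$ is
isomorphic to $M/xM\cong P(A)$.

By (c), $M/x^{n}M$ is a module over $\mathbb{Z}[x]/(m^{n},x^{n})$. By (b), $M$
is the inverse limit of these quotients, so it is a topological module over
\[
R=\varprojlim\,\mathbb{Z}[x]/(m^{n},x^{n})=\mathbb{Z}_{m}[[x]].
\]
This action is the exponentiation by power series used in \cite{BS}, since the
two agree on every level of the tree.

One expansion will supply the generators in both parts of Theorem 1.

\begin{lemma}
Let $t$ be either $x$ or $m$, and let $D$ be a finite subset of $M$ with
$M=D+tM$. Then for each $a\in M$ there are $d_{0},d_{1},\ldots\in D$ such that
\[
a=\sum_{j\geq 0}t^{j}d_{j}=\sum_{d\in D}\Big(\sum_{j:\,d_{j}=d}t^{j}\Big)d.
\]
\end{lemma}

\begin{proof}
Put $a_{0}=a$ and write successively $a_{j}=d_{j}+ta_{j+1}$. Then
$a-\sum_{j<n}t^{j}d_{j}=t^{n}a_{n}$ lies in $x^{n}M$ by (c), and so tends to
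$0$. Collect the partial sums according to $d\in D$ and pass to the limit.
\end{proof}

\section{Generators and relations for $A^{\ast}$}

Decompose $P(A)$ as a direct product of cyclic groups
$\langle\sigma_{i}\rangle$ of orders $m_{i}$, $1\leq i\leq k$, so that
$m=m_{1}\cdots m_{k}$. Take $b_{i}\in A$ with $\sigma(b_{i})=\sigma_{i}$. Only
the first part of the next theorem is needed for Theorem 1.

\begin{theorem}
(i) The $R$-module $M$ is finitely presented. Each of its elements has the form
$\sum_{i}p_{i}b_{i}$, where $p_{i}\in R$ has all its coefficients in
$\{0,\dots,m_{i}-1\}$.

(ii) For suitable $p_{ij}\in R$, the equations
\begin{equation}\label{rel}
m_{i}b_{i}=x\sum_{j=1}^{k}p_{ij}b_{j}\qquad(1\leq i\leq k)
\end{equation}
are defining relations for $M$, and $(m-xq)M=0$ for some $q\in R$.
\end{theorem}

\begin{proof}
(i) The elements $\sum_{i}c_{i}b_{i}$ with $0\leq c_{i}<m_{i}$ form a
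transversal $D$ of $xM$ in $M$. Lemma 1 with $t=x$ gives the stated form, so
$M$ is finitely generated. A power series ring over a Noetherian ring is
Noetherian \cite[Corollary 10.27]{AM}, and
$\mathbb{Z}_{m}\cong\prod_{p\mid m}\mathbb{Z}_{p}$ is Noetherian. Hence $R$ is
Noetherian and $M$ is finitely presented.

(ii) Since $m_{i}b_{i}\in xM$, equations of the form \eqref{rel} hold in $M$.
Let $L$ be the $R$-module which they present, and let $K$ be the kernel of the
surjection $L\rightarrow M$. The groups
$L/xL\cong\bigoplus_{i}\mathbb{Z}/m_{i}\mathbb{Z}$ and $M/xM$ both have order
$m$, so $K\leq xL$. By (a), $xv\in K$ implies $v\in K$ for $v\in L$, and thus
$K=xK$. As $K$ is finitely generated and $x$ lies in the Jacobson radical of
$R$, Nakayama's lemma \cite[Proposition 2.6]{AM} gives $K=0$.

Finally, the determinant of $\mathrm{diag}(m_{1},\dots,m_{k})-x(p_{ij})$ has
constant term $m$, and it annihilates $M$ by Cramer's rule.
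\end{proof}

\section{The $m$-congruence property by counting}

\begin{theorem}
If $M$ is torsion-free, then $x^{l}M\leq mM$ for some $l\geq 1$.
\end{theorem}

\begin{proof}
The set $U=M\setminus xM$ is compact. So $mU$ is compact, and it does not
contain $0$. By (b), there is $c\geq 1$ such that $mU$ is disjoint from
$x^{c+1}M$. It follows that, for $a\in M$ and $n\geq 0$,
\begin{equation}\label{gap}
ma\in x^{n+c}M\quad\Longrightarrow\quad a\in x^{n}M.
\end{equation}
Indeed, otherwise $a=x^{i}u$ with $i<n$ and $u\in U$, and cancelling $x^{i}$
gives $mu\in x^{n-i+c}M\leq x^{c+1}M$.

Now consider multiplication by $m$ on the finite group $M/x^{n+c}M$. By
\eqref{gap}, its kernel lies in $x^{n}M/x^{n+c}M$, which has order $m^{c}$. The
cokernel has the same order as the kernel, so
\[
[M:mM+x^{n+c}M]\leq m^{c}\qquad\text{for all }n\geq 0.
\]
The descending chain of subgroups $mM+x^{n+c}M$ is therefore eventually
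constant. By (b), its intersection is the closure of $mM$, which is $mM$ by
compactness. Hence $x^{n+c}M\leq mM$ for large $n$.
\end{proof}

\begin{corollary}
If $M$ is torsion-free, then it is a finitely generated $\mathbb{Z}_{m}$-module
and a pro-$m$ group, and its pro-$m$ topology is the tree topology.
\end{corollary}

\begin{proof}
By Theorem 4 and (c), we have
\[
x^{li}M\leq m^{i}M\leq x^{i}M\qquad\text{for all }i\geq 1.
\]
The first inclusion is the $m$-congruence property of \cite{BS}. Together the
inclusions show that the subgroups $m^{i}M$ have finite index and define the
tree topology, so that $M=\varprojlim M/m^{i}M$ is a pro-$m$ group. A
transversal $D$ of $mM$ is finite, and by Lemma 1 with $t=m$ it generates $M$
over $\mathbb{Z}_{m}$.
\end{proof}

The proof of Theorem 1 is now complete.

\section{Torsion in $A$ and $A^{\ast}$}

\begin{proof}[Proof of Theorem 2]
Suppose that $M$ has an element of prime power order $p^{s}$. We must show that
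$p^{s}$ divides $m$. Put $T_{i}=\{a\in M\mid p^{i}a=0\}$. The images of
$T_{0}\leq\dots\leq T_{s}$ in $M/xM$ are $p$-subgroups of a group of order $m$,
so it is enough to prove that they are distinct.

Assume that $T_{i}\leq T_{i-1}+xM$, where $1\leq i\leq s$. Write $a\in T_{i}$
as $a=b+xv$ with $b\in T_{i-1}$ and $v\in M$. Then $xp^{i}v=0$, so $v\in T_{i}$
by (a), and $p^{i-1}a=xp^{i-1}v$. Thus $N=p^{i-1}T_{i}$ satisfies $N\leq xN$,
whence $N\leq\bigcap_{n}x^{n}M=0$. This is impossible, since $M$ has an element
of order $p^{i}$.

In particular, the torsion subgroup of $A$ is a pure subgroup of finite
exponent. Such a subgroup of an abelian group is always a direct summand
\cite[4.3.8]{Rob}.
\end{proof}

In Theorem 2, the degree $m$ cannot be replaced by the exponent of $P(A)$.

\begin{example}
Take $m=4$ and
\[
\beta=(e,e,e,e)(1,3)(2,4),\qquad\alpha=(e,\beta,e,\beta)(1,2)(3,4).
\]
The product rule gives
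\[
\alpha\beta=\beta\alpha=(e,\beta,e,\beta)(1,4)(2,3),\qquad
\beta^{2}=e,\qquad\alpha^{2}=\beta^{x}\neq e.
\]
Thus $A=\langle\alpha,\beta\rangle$ is an abelian transitive state-closed group
of exponent $4$, whereas $P(A)$ is the Klein four-group, of exponent $2$.
\end{example}

\end{document}
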